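# Quantum key distribution at the ideal rate with an uncalibrated linear-optical receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** The security of a quantum key distribution (QKD) link depends on a model of its receiver. The Moscow field test of Duplinskiy *et al.* used a key-length formula for identical detectors, although its detectors had efficiencies of 10% and 6.4%. In this work, we prove finite-key security of such a link against coherent attacks when Bob's modulator uses four phases and is followed by an unknown linear-optical network with threshold detectors. The eavesdropper may choose the efficiencies, mode couplings and dark counts in every round and may send any number of photons. Internal echoes are allowed if they die out within a common dead time. The key rate is that of a receiver with identical detectors, minus a term proportional to the observed double-click rate. A matching attack shows that the underlying single-photon bound is exactly optimal.

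## I. Introduction

Quantum algorithms threaten public-key methods of key exchange [1]. Decoy-state BB84 [2] is an alternative that works over installed fibre. Duplinskiy *et al.* [3] used it to deliver about 0.1 kbit/s of key to a VPN between two bank offices in Moscow. Their key length follows Ref. [4] and presupposes that the probability of a detection does not depend on Bob's basis. Unequal detectors violate this condition, and an eavesdropper (Eve) can enlarge the mismatch, for example by shifting arrival times [5].

Most proofs that allow a mismatch require a calibrated bound on it and lose key as it grows. This applies to the asymptotic analyses of linear-optical flaws [6] and of constant mismatch [7], and to the finite-key proof of Tupkary *et al.* [8]. Reference [9] avoids calibration, but adds a tunable beam splitter and treats asymptotic collective attacks. Dead time and afterpulsing have been included when their duration is finite and the detectors are switched off meanwhile [10, 11].

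A known countermeasure, "four-state Bob", exchanges the roles of the detectors at random. Fung *et al.* [12] showed that it removes the mismatch if Bob receives at most one photon. It has been proposed for the successor of the Moscow system [13], tested at a GHz clock rate [14], and analysed with leakage within a qubit description [15]. Eve can send more than one photon, however. In the multiphoton analysis of Ref. [8], the countermeasure reduces the mismatch penalty but does not remove it.

In this work, we remove that penalty for all photon numbers and need no calibration of anything behind the modulator. The remaining cost is a few bits per double click, and we determine it exactly. The proof has two new ingredients: a fictitious measurement that realizes both detector assignments at once, and a sharp operator inequality for discarding double clicks.

We also use complementarity [16], the treatment of double clicks as noise in squashing models [17], products of estimation factors [18], and a bound on superpositions with few terms [19]. For identical detectors, the cost of discarding double clicks was studied in Ref. [20]. The work is theoretical and reports no new measurements.

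## II. Setup

We consider $N$ rounds of the scheme of Ref. [3]. Alice picks an intensity $k\in\{\mu,\nu,\lambda\}$, with $\mu>\nu>\lambda\ge0$, with probability $p_k$. She picks the basis $Z$ or $X$ with probability $p_Z$ or $p_X$, and a uniform bit. She then sends the corresponding ideal phase-randomized coherent pulse.

Bob picks a basis $\beta$ with the same probabilities, and a uniform bit $s$ that adds $\pi$ to the phase of his modulator. A click of detector $j\in\{0,1\}$ is read as the bit $j\oplus s$. No optical component is added. We make three assumptions about the receiver.

**(A1) Linear optics.** The light in a round, including light left from earlier rounds, occupies an arbitrary finite number of modes. There are single-photon operators $A_j^{\beta s}\ge0$ with $A_0^{\beta s}+A_1^{\beta s}\le1$, and dark-count probabilities $d_j$ independent of $(\beta,s)$. The POVM element for "no detector in the set $J$ clicks" is

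$$
\prod_{j\in J}(1-d_j)\;\Gamma\Big(1-\sum_{j\in J}A_j^{\beta s}\Big),\tag{1}
$$

where $\Gamma(T)$ acts as $T^{\otimes m}$ on $m$ photons. Every avalanche in the round counts as a click.

**(A2) Balance.** The operators $R_j^\beta=A_j^{\beta0}+A_j^{\beta1}$ satisfy

$$
R_j^\beta\le1,\qquad R_j^Z\ge\gamma R_j^X \tag{2}
$$

for a known $\gamma\in(0,1]$.

**(A3) Isolation.** Eve chooses the light, the $A_j^{\beta s}$ and the $d_j$ in each round, before Bob draws his setting. After a round without a click, she receives the setting and all remaining light. After a round with a click, she learns only $\beta$ and which detectors clicked, and the remaining light is lost.

Assumption (A2) is essentially a property of the modulator. Suppose it applies $U_\phi=P+e^{i\phi}(1-P)$, where $1-P$ projects on one polarization component of the incoming light. Let an arbitrary network with detection operators $A_j$ follow. Then

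$$
U_\phi^\dagger A_jU_\phi=\bar A_j+O_\phi,\qquad \bar A_j=PA_jP+(1-P)A_j(1-P),
$$

with $O_{\phi+\pi}=-O_\phi$, and hence $\pm O_\phi\le\bar A_j$. If the two phases of a basis differ by $\pi+\delta$, then $R_j^\beta=2\bar A_j+2\sin(\delta/2)\,O_{\phi'}$ for some $\phi'$. For $|\delta|\le\delta_0<\pi$ we may therefore take

$$
\gamma=\frac{1-\sin(\delta_0/2)}{1+\sin(\delta_0/2)},
$$

which equals 1 for exact phases, whatever the network. An additional phase common to both polarizations is harmless if stored light does not interfere with incoming light.

The condition $R_j^\beta\le1$ holds for an ideal polarization analyser of any efficiency. It also holds for every network whose total detection efficiency is at most $1/2$, as in Ref. [3]. In the latter case we even have

$$
R_0^X+R_1^X\le1.\tag{3}
$$

Since Eve knows the click history, (A3) covers dead time and afterpulsing of any duration that depend on the past through this history. If no light stays in the receiver between rounds, the detectors never have to be switched off.

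Reflections and delay lines that couple different rounds are also covered, provided a click disarms both detectors until the light then present has died out. The 5 μs dead time of Ref. [3] corresponds to about 1 km of fibre.

## III. Post-Processing Procedure and Security Level

The procedure consists of sifting, reconciliation, verification, parameter estimation, privacy amplification and authentication. We write $\log$ for $\log_2$ and $h$ for the binary entropy.

After the last round, the parties announce bases, intensities and clicks. The sifted key consists of the $n$ signal rounds in which both chose $Z$ and exactly one detector clicked. Each round $i$ also yields three indicators, which are zero unless stated otherwise:

- $C_i=1$ if both chose $X$ and a counted click gave Alice's bit.
- $E_i=1$ if both chose $X$ and a counted click gave the opposite bit.
- $W_i=1$ if both chose $Z$ and both detectors clicked.

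In general all clicks are counted, so a double click in $X$ gives $C_i=E_i=1$. If (3) holds, the parties may count single clicks only.

Reconciliation may be interactive and of variable length, as in Ref. [21], provided the public messages determine when it ends. Verification by hashing leaves an error undetected with probability at most $\epsilon_{\rm ver}$. Let ${\rm leak}$ be the number of bits sent in both directions during these two stages, excluding independent public randomness.

For parameter estimation, fix $v\in(0,1)$ before the session. A natural choice is one minus twice the expected error rate. Put

$$
a=\log(1+v),\qquad b=-\log(1-v),\qquad c=\frac{2ab}{b-a}.\tag{4}
$$

Also fix decoy weights such that

$$
\sum_k\ell_kk^m\le\delta_{m1}\le\sum_ku_kk^m\qquad(m=0,1,2,\dots).\tag{5}
$$

In the spirit of Ref. [22], one can take $u_\nu=-u_\lambda=1/(\nu-\lambda)$, $u_\mu=0$, and

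$$
\ell_k=-\frac{k'+k''}{(k-k')(k-k'')},
$$

where $k',k''$ are the other two intensities. The right inequality in (5) is then immediate. The left sum is $Q'(0)$, where $Q$ is the quadratic that interpolates $x^m$ at the three intensities, so it equals $\delta_{m1}$ for $m\le2$. For $m\ge3$ and $\lambda>0$, the four-term polynomial $x^m-Q(x)$ has three positive roots. Descartes' rule of signs then gives $Q'(0)<0$, and the case $\lambda=0$ follows by continuity.

A round with intensity $k$ receives the score

$$
V_i=\frac{p_\mu\mu e^{k-\mu}}{p_k}\left[\gamma\frac{p_Z^2}{p_X^2}\,(a\ell_kC_i-bu_kE_i)-2c\,u_kW_i\right].\tag{6}
$$

Fix $\theta\in(0,1)$ in advance, with $1+\theta V_i>0$ for every possible score. Define

$$
\kappa_1=\frac{\ln(1+\theta b)-\ln(1-\theta a)}{a+b},\qquad
\kappa_0=-\frac{a\ln(1+\theta b)+b\ln(1-\theta a)}{a+b},
$$

$$
\hat H=\frac1{\kappa_1}\left[\sum_{i=1}^N\ln(1+\theta V_i)-\kappa_0n-2\ln\frac2{\epsilon_{\rm pe}}\right].\tag{7}
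$$

Privacy amplification applies a two-universal hash, such as Toeplitz hashing, with output length

$$
L_{\rm sec}=\left\lfloor\hat H-{\rm leak}-2\log\frac1{2\epsilon_{\rm pa}}\right\rfloor.\tag{8}
$$

No key is produced if this number is not positive or if verification fails.

**Theorem 1.** *Under (A1)–(A3), and with an authenticated classical channel, the key is $\epsilon_{\rm ver}$-correct and $(\epsilon_{\rm pe}+\epsilon_{\rm pa})$-secret in trace distance against all coherent attacks.*

The proof is given in Appendices A–C. With authentication as in Ref. [3], the overall security level is

$$
\epsilon_{\rm QKD}=\epsilon_{\rm ver}+\epsilon_{\rm pe}+\epsilon_{\rm pa}+\epsilon_{\rm auth}.
$$

The keys can then be passed to the VPN devices as before.

To find the rate, take $\theta\propto N^{-1/2}$. Since $\kappa_1=\theta+O(\theta^2)$ and $\kappa_0=O(\theta^2)$, we have $\hat H=\sum_iV_i-O(\sqrt N)$. Let $C_k,E_k,W_k$ be the frequencies of the three indicators among rounds with the relevant bases and intensity $k$. Put

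$$
\hat C=\sum_k\ell_ke^kC_k,\qquad \hat E=\sum_ku_ke^kE_k,\qquad \hat W=\sum_ku_ke^kW_k,
$$

and let $\hat Y=\hat C+\hat E$ and $\hat q=\hat E/\hat Y$. For $0<\hat q<1/2$ and $v=1-2\hat q$,

$$
\frac{\hat H}{N}\to p_Z^2\,p_\mu\mu e^{-\mu}\left\{\gamma\hat Y\,[1-h(\hat q)]-2c\hat W\right\}.\tag{9}
$$

For $\gamma=1$, the first term is the decoy-state expression for identical detectors used in Ref. [3]. No efficiency ratio appears. Equation (9) holds even if each detector is blind to the modes that the other sees.

The second term is small in practice. Reference [3] has 20.05 dB of loss before the detectors, $\nu=0.067$, $\lambda=0.008$ and $d_j=3\times10^{-7}$. Neglecting afterpulses and dead time, a decoy pulse gives a double click with probability at most

$$
\left(d_j+0.1\times10^{-2.005}\,\nu/2\right)^2\approx1.12\times10^{-9}.
$$

Thus $\hat W\le2.03\times10^{-8}$, against a single-photon yield of $8.1\times10^{-4}$. At a 5% error rate, $2c\approx5.14$. The correction is then at most about $1.3\times10^{-4}$ bit per detected photon, compared with $1-h(0.05)\approx0.71$ bit.

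The double-click term cannot be improved. Consider one round in which Alice emits one photon, and let $\gamma=1$. Let $C,E$ be the probabilities of $C_i=1$ and $E_i=1$ when both choose $X$. Let $W$ be the double-click probability when both choose $Z$. Let $H$ be the von Neumann entropy of Alice's $Z$ bit given Eve and a single click, multiplied by the single-click probability.

**Theorem 2.** *Every attack allowed by (A1)–(A3) satisfies*

$$
H\ge\sup_{0<v<1}\,(aC-bE-2cW).\tag{10}
$$

*For $C>E>0$, the right side is positive exactly when $2\sqrt W<\sqrt C-\sqrt E$. For every such triple with $C+E\le1/2$, some attack produces these statistics and attains equality. This attack obeys (3) and causes no double clicks in $X$.*

The proof is given in Appendix D. Thus no larger bound in terms of $(C,E,W)$ holds for this class of receivers.

The condition on leftover light in (A3) cannot simply be dropped. Suppose some mode reaches only detector 0, one round late, and there is no dead time. In odd rounds, Eve forwards Alice's photon together with a bright probe in this mode, polarized as $|0\rangle$. In even rounds, she keeps Alice's photon and measures it in $Z$.

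The presence or absence of the echo reveals $s$ in every odd $Z$ round, with arbitrarily small error. Eve therefore learns essentially the whole sifted key. Yet echoes add equally to $C$ and $E$, so $C>E$ and $W=0$, and the right side of (10) is positive.

## IV. Conclusions

With one extra random bit per pulse, the link of Ref. [3] can be proved secure without calibrating its analyser or detectors. The key rate is that of identical detectors, up to the modulator factor $\gamma$ and an optimal double-click correction. To our knowledge, this is the first finite-key proof of this rate for unbounded multimode mismatch and unrestricted photon number.

The result does not certify the data of Ref. [3] retroactively, since that experiment used Bob's modulator only to select the basis. It assumes an ideal source and a balanced modulator. It does not cover detector blinding [23], clicks rejected by arrival time, or probing of the bit $s$.

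## Appendix A: Both assignments at once

Take finitely many single-photon operators $B_l\ge0$ with $\sum_lB_l\le1$, and probabilities $d_l$. Measure each photon with the POVM $\{B_l,\,1-\sum_lB_l\}$. Say that cell $l$ fires if some photon gives outcome $l$, or if an independent dark count of probability $d_l$ occurs.

This measurement obeys Eq. (1). By inclusion–exclusion, the POVM element $[\Omega]$ of an event $\Omega$ depends only on the parameters of the cells that $\Omega$ involves.

For the real receiver, averaged over $s$, let $F_j$ and $D$ be the elements for "only $j$ clicks" and "both click" in basis $Z$. Let $N_{jx}$ be the element for "$j$ gives a counted click with bit $x$" in basis $X$.

**Lemma 1.** *For each $j$ there are photon-number-preserving operators $M_0,M_1,K\ge0$ such that $N_{jx}=M_x+K$ and $\gamma(M_0+M_1)\le F_j+D$.*

*Proof.* For each basis, consider two cells $s=0,1$ with operators $A_j^{\beta s}$ and dark-count probability $d_j$. They define a measurement because $R_j^\beta\le1$. Let $f_s$ be the event that cell $s$ fires, and put

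$$
G^\beta=\tfrac12[f_0\text{ or }f_1]=\tfrac12\left(1-(1-d_j)^2\,\Gamma(1-R_j^\beta)\right).
$$

In basis $Z$,

$$
F_j+D=\tfrac12[f_0]+\tfrac12[f_1]\ge G^Z.
$$

In basis $X$, let $I_s=f_s$ if all clicks are counted. If only single clicks are counted, add the two cells of the other detector, which (3) permits. Then let $I_s$ be the event that $f_s$ occurs and cell $s$ of the other detector does not fire.

In both cases $N_{j,j\oplus s}=\frac12[I_s]$. Define

$$
M_{j\oplus s}=\tfrac12[I_s\text{ and not }I_{1-s}],\qquad K=\tfrac12[I_0\text{ and }I_1].
$$

The two events defining $M_0$ and $M_1$ are disjoint, and each implies $f_0$ or $f_1$. Hence $M_0+M_1\le G^X$.

Finally,

$$
\Gamma(1-R_j^Z)\le\Gamma(1-\gamma R_j^X)\le\gamma\,\Gamma(1-R_j^X)+(1-\gamma).
$$

The first step uses (2) and the monotonicity of tensor powers of positive operators. The second uses the convexity of $\prod_l(1-\gamma w_l)$ in $\gamma\in[0,1]$, for eigenvalues $w_l\in[0,1]$ of $R_j^X$. Therefore $G^Z\ge\gamma G^X$. ∎

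## Appendix B: Discarding double clicks

Put $t=(b-a)/(b+a)$. For $y\in[-1,1]$, define the increasing function

$$
\Lambda(y)=c-\frac c{1+ty}.
$$

From (4) we have $c/(1+t)=c-a$ and $c/(1-t)=c+b$. Thus $\Lambda(-1)=-b$, $\Lambda(0)=0$ and $\Lambda(1)=a$.

**Lemma 2.** *(i) For all $y\in[-1,1]$, $2^{\Lambda(y)}+2^{\Lambda(-y)}\le2$.*

*(ii) Let $F,D,M_0,M_1\ge0$ be matrices with $M_0+M_1\le F+D$. There is a Hermitian matrix $r$ with $\|r\|\le1$ such that, for $x=0,1$,*

$$
F^{1/2}\Lambda\big((-1)^xr\big)F^{1/2}\ge aM_x-bM_{1-x}-cD.
$$

*Proof.* (i) We may assume $y>0$. Direct calculation gives

$$
\frac1{\Lambda(y)}+\frac1{\Lambda(-y)}=\frac2c=\frac1a-\frac1b.
$$

The function

$$
\varphi(w)=\frac1{\ln(1+w)}+\frac1{\ln(1-w)}=\int_0^1\frac{(1+w)^p-(1-w)^p}{w}\,dp
$$

increases on $(0,1)$, because $\binom pl\ge0$ for odd $l$ and $p\in[0,1]$. Take $w=2^{\Lambda(y)}-1\le v$. Then $\varphi(w)\le\varphi(v)$ reads $1/\log(1-w)\le1/\Lambda(-y)$. Both sides are negative, so $2^{\Lambda(-y)}\le1-w$, which proves (i).

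(ii) Let $T=F+D$ and $M_2=T-M_0-M_1\ge0$. Put $S=T^{-1}F^{1/2}$, with the inverse taken on the support. Then $TS=F^{1/2}$ and $S^\dagger TS\le1$. Consequently $r=S^\dagger(M_0-M_1)S$ has norm at most 1.

Fix $x$, and set $w_x=1+t$, $w_{1-x}=1-t$ and $w_2=1$. With $B=1+(-1)^xtr>0$, we have $\sum_lw_lS^\dagger M_lS\le B$. For $Y=B^{-1}F^{1/2}$, expanding the square gives

$$
0\le\sum_{l=0}^2\frac{(1-w_lSY)^\dagger M_l(1-w_lSY)}{w_l}\le\sum_{l=0}^2\frac{M_l}{w_l}-F^{1/2}B^{-1}F^{1/2}.
$$

Now use $c\sum_lM_l/w_l=cT-aM_x+bM_{1-x}$ and $\Lambda((-1)^xr)=c-cB^{-1}$. ∎

Apply Lemma 2 in each photon-number sector to the operators $F_j,D,\gamma M_0,\gamma M_1$ of Lemma 1. Since $b>a$ and $K\ge0$, we obtain observables $r_j$ with discrete spectrum such that

$$
F_j^{1/2}\Lambda\big((-1)^xr_j\big)F_j^{1/2}\ge\gamma\,(aN_{jx}-bN_{j,1-x})-cD.\tag{11}
$$

Consider any joint state of a qubit held by Alice and Bob's light. After a single click $j$ in basis $Z$, implemented by the Kraus operator $F_j^{1/2}$, let Bob measure $r_j$ with result $y$. Let Alice measure $X$ with result $x$. Set $\xi=\Lambda((-1)^xy)$, and $\xi=0$ if there is no single click.

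Tensoring (11) with Alice's projector on $x$ and summing over $j$ and $x$ gives

$$
\mathbb E\,\xi\ge\gamma(aC-bE)-2cW,\tag{12}
$$

where $C,E,W$ are the probabilities that the real measurements would give on this state.

## Appendix C: Proof of Theorem 1

Correctness follows from verification. We prove secrecy in four steps.

*Step 1: an equivalent protocol.* Alice first draws the photon numbers $m_i$ with probabilities $P_m=\sum_kp_ke^{-k}k^m/m!$. Given $m_i$, the emitted state does not depend on the intensity. She can therefore draw the intensity from its conditional distribution when Bob processes round $i$.

She keeps a qubit entangled with each pulse, whose measurement in her basis prepares her bit. For $m_i=1$ the entangled state is the same for both bases, so she also postpones the basis choice to round $i$. Eve receives all pulses at the start.

In sifted-key rounds, Bob applies $F_j^{1/2}$ and stores the light, and both parties postpone their bit measurements. By (A3), Eve's state is unchanged. Let $\tau$ be the classical record excluding the key bits. It includes the photon numbers, Eve's receiver parameters and the public randomness for reconciliation and verification. We give $\tau$ to Eve at the end.

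In a virtual run, Alice measures each key qubit in $X$, with result $x_i$. Bob measures $r_j$, with result $y_i$, if $m_i=1$, and sets $y_i=0$ otherwise. Nothing else acts on these systems, so the measurements may be made either in round $i$ or at the end. Put $\xi_i=\Lambda((-1)^{x_i}y_i)$ in sifted-key rounds and $\xi_i=0$ in all others.

*Step 2: concentration.* Condition on all photon numbers, the earlier outcomes and Eve's choices for round $i$. The intensity $k$ is then independent of $(C_i,E_i,W_i)$. For any weights $g_k$,

$$
\mathbb E\left[\frac{p_\mu\mu e^{k-\mu}}{p_k}\,g_k\right]=\frac{p_\mu\mu e^{-\mu}}{m_i!\,P_{m_i}}\sum_kg_kk^{m_i}.
$$

If $m_i\ne1$, Eq. (5) gives $\mathbb EV_i\le0=\xi_i$. If $m_i=1$, the pulse is a signal with probability $p_\mu\mu e^{-\mu}/P_1$. Equations (5) and (12) then give

$$
\mathbb EV_i\le\frac{p_\mu\mu e^{-\mu}}{P_1}\,p_Z^2\,[\gamma(aC-bE)-2cW]\le\mathbb E\xi_i.
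$$

Since $V_i\xi_i=0$, the positive factor $(1+\theta V_i)(1-\theta\xi_i)$ equals $1+\theta(V_i-\xi_i)$ and has conditional mean at most 1. By Markov's inequality, the product of these factors exceeds $4/\epsilon_{\rm pe}^2$ with probability at most $\epsilon_{\rm pe}^2/4$.

Convexity gives $-\ln(1-\theta\xi)\le\kappa_1\xi+\kappa_0$ on $[-b,a]$. Applying this to the $n$ sifted-key rounds yields

$$
\Pr\Big[\sum_i\xi_i<\hat H\Big]\le\epsilon_{\rm pe}^2/4.\tag{13}
$$

*Step 3: bounding Eve's state.* Fix $\tau$. Let $|\psi\rangle$ be the state of the $n$ key qubits, Bob's stored light and Eve, who also receives the purifying system. For each string $y$, let $\mathcal X_y$ be the set of strings $x$ with $\sum_i\xi_i\ge\hat H$. Lemma 2(i) gives $\sum_x2^{\sum_i\xi_i}\le2^n$, and therefore $|\mathcal X_y|\le2^{n-\hat H}$.

Project $|\psi\rangle$ onto the outcomes with $x\in\mathcal X_y$:

$$
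|\psi'\rangle=\sum_y\sum_{x\in\mathcal X_y}|x\rangle|\psi_{xy}\rangle.
$$

The trace distance between $\psi$ and $\psi'$ is at most $\sqrt{\delta_\tau}$, where $\delta_\tau=1-\langle\psi'|\psi'\rangle$. By (13), $\mathbb E\,\delta_\tau\le\epsilon_{\rm pe}^2/4$.

Now let Alice measure $\psi'$ in $Z$ and obtain $z$. Different values of $y$ occupy orthogonal subspaces of Bob's system, and $|\langle z|x\rangle|^2=2^{-n}$. By the Cauchy–Schwarz inequality, Eve's unnormalized state satisfies

$$
\rho_z\le2^{-n}\sum_y|\mathcal X_y|\sum_{x\in\mathcal X_y}{\rm Tr}_{\rm Bob}|\psi_{xy}\rangle\langle\psi_{xy}|\le2^{-\hat H}\sigma,
$$

where $\sigma$ is her marginal of $\psi'$.

*Step 4: hashing.* Let $\omega$ be the transcript of reconciliation and verification. It is computed from $z$ and a measurement on Bob's system. Hence Eve's state jointly with $(z,\omega)$ satisfies $\rho_{z\omega}\le\rho_z\le2^{-\hat H}\sigma$.

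We use the leftover hash lemma [24, Theorem 5.5.1] in the following form. If $\rho_{z\omega}\le2^{-\hat H}\sigma$ for all $z$ and ${\rm Tr}\,\sigma\le1$, then two-universal hashing to $L$ bits gives trace distance at most $\frac12(2^{L-\hat H}p_\omega)^{1/2}$ from an ideal key. Here $p_\omega=\sum_z{\rm Tr}\,\rho_{z\omega}$. The bound does not depend on dimension, so it extends to separable spaces by truncation.

With (8), this distance is at most $\epsilon_{\rm pa}(2^{-{\rm leak}(\omega)}p_\omega)^{1/2}$. Transcripts that yield no key contribute zero. The transcripts form a prefix-free set, so the Kraft and Cauchy–Schwarz inequalities bound the sum over $\omega$ by $\epsilon_{\rm pa}$.

Replacing $\psi'$ by $\psi$ in the real and ideal outputs adds at most $2\sqrt{\delta_\tau}$. Averaging over $\tau$ and using concavity of the square root gives $\epsilon_{\rm pa}+\epsilon_{\rm pe}$. ∎

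## Appendix D: Proof of Theorem 2

*Lower bound.* Condition on a single click $j$. The uncertainty relation $H(Z|{\rm Eve})+H(X|{\rm Bob})\ge1$ [25] and data processing give $H(Z|{\rm Eve})\ge1-H(x|y)$.

By Lemma 2(i), the numbers $2^{\Lambda((-1)^xy)-1}$ sum over $x$ to at most 1. Gibbs' inequality therefore gives $1-H(x|y)\ge\mathbb E[\xi\,|\,j]$. Summing over $j$ with the click probabilities and using (12) proves (10).

The positivity criterion follows from the identity

$$
aC-bE-2cW=2c\left[\frac{(\sqrt C-\sqrt E)^2}{4}-W\right]-\frac{(a\sqrt C-b\sqrt E)^2}{b-a}.
$$

Indeed, $a/b$ is continuous in $v$, tends to 1 as $v\to0$, and tends to 0 as $v\to1$. It therefore takes the value $\sqrt{E/C}$.

*Attack I.* Set $d_j=0$ here and below. Eve chooses an ideal analyser with both efficiencies equal to $1/2$. She applies a phase flip with probability $(1-v)/2$ and keeps the purification. Then

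$$
C=\frac{1+v}4,\qquad E=\frac{1-v}4,\qquad W=0,\qquad H=\frac12\left[1-h\Big(\frac{1-v}2\Big)\right]=aC-bE.
$$

*Attack II.* Eve chooses two orthogonal spatial or temporal modes with projectors $\Pi_0,\Pi_1$, and

$$
A_j^{\beta s}=|j\oplus s\rangle\langle j\oplus s|_\beta\otimes\Pi_j.
$$

Conditions (2) and (3) hold with $\gamma=1$. She sends one photon in each mode. If the two polarizations agree in Bob's basis, he gets a single click with their common value. If they differ, he gets a double click or no click, each with probability $1/2$.

In the $Z$ basis, let $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $|\Psi\rangle=(|01\rangle+|10\rangle)/\sqrt2$. Eve prepares Alice's qubit and the two photons in the state

$$
\frac{|g\rangle|\Phi\rangle+t\,|g\oplus1\rangle|\Psi\rangle}{\sqrt{1+t^2}},
$$

where $g$ is a uniform bit known to her. Averaged over $g$, Alice's qubit is maximally mixed, so Eve can produce this state by acting on Alice's photon alone.

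A single click in $Z$ implies that Alice's bit is $g$, so $H=0$. Both $|\Phi\rangle$ and $|\Psi\rangle$ lie in the span of $|{++}\rangle$ and $|{--}\rangle$, so basis $X$ always gives a single click. Evaluating the amplitudes gives

$$
(C,E,W)=\frac{\big(b^2,\;a^2,\;(b-a)^2/4\big)}{a^2+b^2}.
$$

Thus $aC-bE-2cW=0=H$.

*Mixing.* Both attacks, and also blocking the photon, satisfy $H=aC-bE-2cW$ for the same $v$. So does any mixture in which Eve knows her choice. It remains to reproduce a given triple.

For $W=0$, use attack I with $v=(C-E)/(C+E)$. For $W>0$, let $\zeta=a/b$ and give attack II the weight that produces $W$. It then contributes

$$
C_2=\frac{4W}{(1-\zeta)^2},\qquad E_2=\frac{4W\zeta^2}{(1-\zeta)^2}.
$$

Attack I can supply the remainder if $C_2\le C$, $E_2\le E$ and

$$
\Delta(v)=(1+v)(E-E_2)-(1-v)(C-C_2)=0.
$$

As $v\to1$, $\Delta\to2E>0$. Decrease $v$ until $\zeta$ first reaches $\sqrt E/(\sqrt E+2\sqrt W)$. At that point $E_2=E$ and $C_2=(\sqrt E+2\sqrt W)^2<C$, so $\Delta<0$.

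Hence $\Delta$ has a root in between. There $C_2<C$ and $E_2<E$, since both increase with $\zeta$. The two attacks have total weight at most $2(C+E)\le1$, and Eve blocks the photon otherwise. This mixture attains (10). ∎

## References

[1] P. W. Shor, SIAM J. Comput. **26**, 1484 (1997).

[2] H.-K. Lo, X. Ma, and K. Chen, Phys. Rev. Lett. **94**, 230504 (2005); X.-B. Wang, *ibid.* **94**, 230503 (2005).

[3] A. V. Duplinskiy *et al.*, arXiv:1712.09831.

[4] A. S. Trushechkin, E. O. Kiktenko, and A. K. Fedorov, Phys. Rev. A **96**, 022316 (2017).

[5] V. Makarov, A. Anisimov, and J. Skaar, Phys. Rev. A **74**, 022313 (2006).

[6] L. Lydersen and J. Skaar, arXiv:0807.0767; Ø. Marøy, L. Lydersen, and J. Skaar, arXiv:0903.3525.

[7] A. Trushechkin, Quantum **6**, 771 (2022).

[8] D. Tupkary, S. Nahar, P. Sinha, and N. Lütkenhaus, Quantum **9**, 1937 (2025).

[9] F. Grasselli *et al.*, arXiv:2411.19874.

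[10] Z. Wang, D. Tupkary, and S. Nahar, arXiv:2508.21486.

[11] D. Tupkary and A. Arqand, arXiv:2611.10817.

[12] C.-H. F. Fung, K. Tamaki, B. Qi, H.-K. Lo, and X. Ma, Quantum Inf. Comput. **9**, 131 (2009).

[13] V. Makarov *et al.*, arXiv:2310.20107.

[14] B. J. Taylor *et al.*, Phys. Rev. Applied **25**, 054029 (2026).

[15] Á. Navarrete *et al.*, arXiv:2608.09674.

[16] M. Koashi, New J. Phys. **11**, 045018 (2009).

[17] T. Tsurumaru and K. Tamaki, Phys. Rev. A **78**, 032302 (2008); N. J. Beaudry, T. Moroder, and N. Lütkenhaus, Phys. Rev. Lett. **101**, 093601 (2008).

[18] Y. Zhang, H. Fu, and E. Knill, Phys. Rev. Research **2**, 013016 (2020).

[19] N. J. Bouman and S. Fehr, in *Advances in Cryptology – CRYPTO 2010*, p. 724.

[20] M. Koashi, Y. Adachi, T. Yamamoto, and N. Imoto, arXiv:0804.0891.

[21] E. O. Kiktenko *et al.*, Phys. Rev. Applied **8**, 044017 (2017).

[22] X. Ma, B. Qi, Y. Zhao, and H.-K. Lo, Phys. Rev. A **72**, 012326 (2005).

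[23] L. Lydersen *et al.*, Nat. Photonics **4**, 686 (2010).

[24] R. Renner, Ph.D. thesis, ETH Zürich (2005), arXiv:quant-ph/0512258.

[25] M. Berta, M. Christandl, R. Colbeck, J. M. Renes, and R. Renner, Nat. Phys. **6**, 659 (2010).
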